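\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[dvipsnames]{xcolor}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=0.5ex,itemsep=0ex,parsep=0.4ex}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{\bf A Short Proof that Sparse Region Intersection Graphs have Linear Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karol and Wood recently proved a linear bound on the expansion of sparse region intersection graphs over a proper minor-closed class, and in particular of sparse string graphs. We give a short proof of their theorem, with the same constants. We keep their random sampling step, and replace their long construction of a minor in the host graph by a two-paragraph greedy argument.
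\end{abstract}

\section{Introduction}\label{sec:intro}

Given finitely many simple curves in a surface, take one vertex for each curve, and join two vertices whenever their curves meet. The graphs that arise in this way are the \defn{string graphs} in that surface. Lee~\cite{Lee17} generalised this notion by letting a graph play the role of the surface. Let $(A_v : v\in V)$ be non-empty connected subgraphs, called \defn{regions}, of a \defn{host} graph $H$. The graph on $V$ in which distinct vertices $u$ and $v$ are adjacent exactly when $A_u$ and $A_v$ share a vertex is a \defn{region intersection graph} over $H$, and over any class that contains $H$. All graphs in this paper are finite and simple.

Our purpose is to give a short proof of a theorem of Karol and Wood~\cite{KW26} on the shallow minors of these graphs. We first recall the relevant terminology; see \cite{Sparsity} for the general theory. A \defn{model} of a graph $J$ in a graph $G$ consists of pairwise disjoint non-empty \defn{branch sets} $S_i\subseteq V(G)$, one for each $i\in V(J)$, such that:
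\begin{itemize}
\item each induced subgraph $G[S_i]$ is connected, and
\item some edge of $G$ joins $S_i$ to $S_j$ whenever $ij\in E(J)$.
\end{itemize}
If such a model exists, then $J$ is a \defn{minor} of $G$. The model and the minor are \defn{$r$-shallow} if each $S_i$ contains a \defn{centre} $c_i$, which is at distance at most $r$ in $G[S_i]$ from every vertex of $S_i$. A class is \defn{minor-closed} if it contains all minors of its members.

The ratio $|E(G)|/|V(G)|$ is the \defn{edge density} of $G$ (taken to be $0$ when $G$ has no vertices). Its maximum over the subgraphs of $G$ is the \defn{maximum density} of $G$, and its maximum over the $r$-shallow minors of $G$ is denoted by \defn{$\nabla_r(G)$}. A class has \defn{linear expansion} if its members satisfy $\nabla_r(G)\leq c(r+1)$ for all $r\geq0$, with one constant $c$. Such a class is necessarily \defn{sparse}, meaning that its maximum density is bounded. Karol and Wood showed that for string graphs this necessary condition is sufficient.

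\begin{thm}[\cite{KW26}]\label{thm:surface}
Let $d,g,r\geq0$ be integers, and let $G$ be a string graph in a surface of Euler genus $g$. If $G$ has maximum density at most $d$, then
\[\nabla_r(G)\leq(\sqrt{3g/2}+3)\,e\,((2r+2)d+1).\]
In particular, $\nabla_r(G)\leq 3e((2r+2)d+1)$ when the surface is the plane.
\end{thm}

Their main theorem, which is the result that we reprove, is more general.

\begin{thm}[\cite{KW26}]\label{thm:main}
Let $d,r\geq0$ be integers and let $t\geq1$ be real. Let $\mathcal G$ be a minor-closed class whose members all have edge density at most $t$. If $G$ is a region intersection graph over $\mathcal G$ and has maximum density at most $d$, then
\[\nabla_r(G)\leq et((2r+2)d+1).\]
\end{thm}

As explained in \cite{KW26}, Theorem~\ref{thm:surface} is a special case. A string graph in a surface of Euler genus $g$ is a region intersection graph over the minor-closed class of graphs that embed in that surface, and by Euler's formula one may take $t=\sqrt{3g/2}+3$ for this class.

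\subsection{Background}

Earlier bounds on the expansion of string graphs came from separators. For string graphs in the plane with $m$ edges, Fox and Pach~\cite{FP10} found balanced separators of size $\mathcal O(m^{3/4}\sqrt{\log m})$, and Matou\v{s}ek~\cite{Mat14} reduced the size to $\mathcal O(\sqrt m\log m)$. Lee~\cite{Lee17} stated the bound $\mathcal O(\sqrt m)$ for region intersection graphs over any class that excludes a fixed minor. An error was later found in his argument, and Davies, Rz\k{a}\.zewski, Spalding-Jamieson and Walczak~\cite{DRSW26} have recently given a new proof. Dvo\v{r}\'ak and Norin~\cite{DN16} showed how to pass from separators to expansion. With the refinements in \cite{ER18,Dvorak21}, this route gives $\nabla_r(G)\in\mathcal O(r\operatorname{polylog}r)$ in the setting of Theorem~\ref{thm:main}, for fixed $d$ and $t$.

To our knowledge, the only previous proof of Theorem~\ref{thm:main} is the original one.\footnote{A second argument in \cite[Section~3]{KW26} uses the results of Wood~\cite{Wood25} on gap-cover-planar graphs. It applies only to string graphs in surfaces, and gives larger constants.} It has two steps. The first orients $G$ and uses the orientation to select a random subgraph $J'$ of a shallow minor. This step is short. It is an instance of the Clarkson--Shor method~\cite{CS89,Sharir03}, as used by Pinchasi (see \cite[Lemma~4.1]{AFPS14}) and Wood~\cite{Wood25}. The second step shows that the vertices of degree at least $2$ in $J'$ induce a minor of the host graph, and takes up most of the proof \cite[Section~2.2]{KW26}. It chooses paths by minimisation rules in three cases, assembles the branch sets in two rounds with two cases each, and verifies the outcome in five claims.

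We use the same sampling step. We also take two ideas from the second step of Karol and Wood: to treat the branch sets in order, and to stop a path from an earlier branch set just before it reaches the regions of a later one. The simplification comes from three changes.
\begin{itemize}
\item We first give each region a vertex that lies in no other region. All edges of $J'$ can then be treated alike, and vertices of small degree are no longer exceptions.
\item We represent each edge by two paths in the host graph, rather than by unions of whole and partial regions. No spanning trees or minimisation rules are needed.
\item We define each new branch set as a component of what the earlier branch sets leave available. Thus the branch sets are disjoint and connected by definition, whereas disjointness is the main burden in \cite{KW26}. Only adjacency remains, and it follows from a single observation about the orientation.
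\end{itemize}

Section~\ref{sec:rigs} contains the whole proof, including the sampling step. The only result used without proof is Hakimi's theorem on orientations, which is also used in \cite{KW26}.

\section{Region Intersection Graphs}\label{sec:rigs}

We prove two short lemmas, and then deduce Theorem~\ref{thm:main}.

\subsection{Private Vertex Lemma}

A vertex of the host graph is \defn{private} if it lies in exactly one region.

\begin{lem}\label{lem:private}
Let $t\geq1$, and let $G$ be a region intersection graph over a graph $H$ whose minors all have edge density at most $t$. Then $H$ and the regions can be chosen so that, in addition, every region contains a private vertex.
\end{lem}

\begin{proof}
For each region in turn, attach a new leaf $z$ to one of its vertices, and add $z$ and the new edge to that region and to the host. This does not change $G$. To see that each step preserves the density bound, consider a model of a graph $M$ in the new host. If $\{z\}$ is not a branch set, then discarding $z$ leaves a model of $M$ in the old host. If $\{z\}$ is a branch set, then $M$ arises from a minor of the old host by adding a vertex of degree at most $1$, so $|E(M)|\leq t(|V(M)|-1)+1\leq t|V(M)|$.
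\end{proof}

\subsection{Greedy Model Lemma}

The next lemma finds a minor from a system of paths that need not be disjoint. Each edge $ij$ has two paths, $P_{i,j}$ and $P_{j,i}$, which should be thought of as its two halves.

\begin{lem}\label{lem:greedy}
Let $H$ and $J$ be graphs, where $V(J)$ is a set of integers. For each $i\in V(J)$, let $h_i\in V(H)$, and for each neighbour $j$ of $i$, let $P_{i,j}$ be a path in $H$ starting at $h_i$. Let $X_i$ be the subgraph of $H$ formed by $h_i$ and these paths $P_{i,j}$. Suppose that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{root} $h_i\notin V(X_a)$ whenever $a\neq i$,
\item\label{ends} the last vertices of $P_{i,j}$ and $P_{j,i}$ are adjacent for each $ij\in E(J)$, and
\item\label{meet} if a path $P_{i,j}$ meets $X_a$ and $a<i$, then $a=j$.
\end{enumerate}
Then $J$ is a minor of $H$.
\end{lem}

\begin{proof}
For each $i\in V(J)$ in increasing order, let $B_i$ be the vertex set of the component of
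\[X_i-\bigcup_{a<i}B_a\]
that contains $h_i$. This component exists by \ref{root}. The sets $B_i$ are non-empty, connected in $H$, and pairwise disjoint. It remains to find an edge between $B_i$ and $B_j$ for each $ij\in E(J)$ with $i<j$.

By \ref{meet}, $P_{i,j}$ avoids every $B_a$ with $a<i$, so all of $P_{i,j}$ lies in $B_i$. Now walk from $h_j$ along $P_{j,i}$ and then, using \ref{ends}, step to the last vertex of $P_{i,j}$. This walk starts outside $B_i$ and ends in $B_i$. Let $w$ be its first vertex in $B_i$. The part before $w$ is an initial segment of $P_{j,i}$ that avoids $B_i$, and by \ref{meet} it avoids every other $B_a$ with $a<j$. So this segment lies in $B_j$, and its last vertex is adjacent to $w\in B_i$.
\end{proof}

\subsection{Applying the Lemmas}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $d\geq1$, since otherwise $G$ has no edges. By Lemma~\ref{lem:private}, we can represent $G$ by regions $(A_v:v\in V(G))$, each containing a private vertex, in a host $H$ whose minors all have edge density at most $t$. (We do not need $H\in\mathcal G$.) Hakimi~\cite{Hakimi65} proved that a graph whose maximum density is at most an integer $d$ has an orientation in which every vertex has in-degree at most $d$. Fix such an orientation of $G$.

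Let $(S_1,\dots,S_n)$ be an $r$-shallow model in $G$ of a graph $J$ on $\{1,\dots,n\}$, with centres $c_1,\dots,c_n$. Put $k:=(2r+2)d$. We must show that $|E(J)|\leq et(k+1)n$.

\paragraph{Choosing the paths:}
Let $U_i:=\bigcup_{v\in S_i}V(A_v)$, and let $h_i$ be a private vertex of $A_{c_i}$. Thus $h_i\notin U_a$ for $a\neq i$. A path $P$ in $H$ is an \defn{$i$-path} if it starts at $h_i$ and lies in $\bigcup_{v\in V(Q)}A_v$ for some path $Q$ in $G[S_i]$ with at most $r+1$ vertices. We say that $Q$ \defn{covers} $P$. Every $x\in U_i$ is the last vertex of an $i$-path. Indeed, take a shortest path in $G[S_i]$ from $c_i$ to a vertex whose region contains $x$; the union of the regions along this path is connected and contains $h_i$ and $x$.

Let $ij\in E(J)$ with $i<j$. Some edge of $G$ joins $S_i$ to $S_j$, so $U_i\cap U_j\neq\emptyset$. Take an $i$-path that ends in $U_j$, covered by $Q_{i,j}$ say, and let $x$ be its first vertex in $U_j$. Note that $x\neq h_i$. Let $P_{i,j}$ be the part of this path strictly before $x$. Let $P_{j,i}$ be a $j$-path that ends at $x$, covered by $Q_{j,i}$ say. Then the last vertices of $P_{i,j}$ and $P_{j,i}$ are adjacent, and
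\begin{equation}\label{eq:stop}
P_{i,j}\text{ avoids }U_j\text{ whenever }i<j.
\end{equation}

\paragraph{Sampling:}
Say that $\ell\in V(J)$ \defn{blocks} an edge $ij\in E(J)$ if $\ell\notin\{i,j\}$ and some edge of $G$ is directed from $S_\ell$ to a vertex of $Q_{i,j}\cup Q_{j,i}$. These two paths have at most $2r+2$ vertices in total, and the sets $S_\ell$ are disjoint, so at most $k$ vertices block $ij$. Select the vertices of $J$ independently, each with probability $p:=1/(k+1)$. Let $J'$ consist of the selected vertices, and those edges of $J$ between them that no selected vertex blocks. Each edge of $J$ belongs to $J'$ with probability at least
\[p^2(1-p)^k=p^2(1+1/k)^{-k}\geq p^2/e.\]

\paragraph{Finding the minor:}
We apply Lemma~\ref{lem:greedy} to $J'$, using only the paths of edges of $J'$. Condition \ref{root} holds because $V(X_a)\subseteq U_a$, and \ref{ends} was noted above. For \ref{meet}, suppose that $P_{i,j}$ meets $P_{a,b}$, where $ij,ab\in E(J')$, $a<i$ and $a\neq j$. Then $P_{a,b}$ meets $U_i$, so $b\neq i$ by \eqref{eq:stop}. Thus $a\notin\{i,j\}$ and $i\notin\{a,b\}$. A common vertex of the two paths lies in both $A_u$ and $A_v$ for some $u\in V(Q_{a,b})\subseteq S_a$ and $v\in V(Q_{i,j})\subseteq S_i$, so $uv\in E(G)$. If this edge is directed from $u$ to $v$, then $a$ blocks $ij$; otherwise $i$ blocks $ab$. Since $a$ and $i$ are selected, either outcome contradicts the definition of $J'$.

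Hence $J'$ is always a minor of $H$, and so $|E(J')|\leq t|V(J')|$. Taking expectations gives $p^2|E(J)|/e\leq tpn$. That is, $|E(J)|\leq et(k+1)n$.
\end{proof}

\end{document}
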